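\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumerate}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\bx}{\boxtimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large \bf A short proof of the cyclic orbifold theorem \\[2mm]
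for holomorphic vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{10mm}
\noindent
We give a short proof of the theorem of van Ekeren, Möller and Scheithauer on
cyclic orbifolds of holomorphic vertex operator algebras. We show directly that
one eigenspace of a twisted module is invertible under the fusion product. The
rationality of the fixed-point subalgebra, its irreducible modules and its fusion
rules all follow from this. The regularity theorem of Carnahan and Miyamoto is not
needed, and no $\Sm$-matrix has to be computed.
\vspace*{10mm}

\section{Introduction}

The orbifold construction produces a new holomorphic vertex operator algebra from
a given one. One passes to the fixed points of an automorphism and then adjoins
parts of the twisted modules. Frenkel, Lepowsky and Meurman obtained the moonshine
module in this way from an involution \cite{FLM}. Automorphisms of arbitrary finite
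order were treated by van Ekeren, Möller and Scheithauer \cite{EMS}, whose theorem
has become a basic tool in the classification in central charge $24$.

We call a vertex operator algebra strongly rational if it is simple, rational,
$C_2$-cofinite, self-contragredient and of CFT-type. A rational vertex operator
algebra is holomorphic if it is its own only irreducible module, in which case it
is automatically self-contragredient. We prove the main theorem of \cite{EMS}, both
in the form given in the introduction there and in the general form of
Theorem~5.16 there (see Theorems \ref{fusion}, \ref{aia}, \ref{orbifold} and
Corollary \ref{typezero} below):

{\em Let $G=\langle g\rangle$ be a cyclic group of order $n$ of automorphisms of a
strongly rational, holomorphic vertex operator algebra $V$. Then $G$ acts on each
irreducible twisted module $V(g^i)$, uniquely up to an $n$-th root of unity, and the
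$n^2$ eigenspaces are the irreducible $V^G$-modules $W^{\al}$. They form a group $D$
under the fusion product, and their weights define a non-degenerate quadratic form
$q_{\Delta}$ on $D$. Assume that $V(g^i)$ has positive conformal weight whenever
$g^i\neq 1$. Then the following hold.
\begin{enumerate}[i)]
\item The sum $\bigoplus_{\al\in D}W^{\al}$ is an abelian intertwining algebra
extending $V^G$, with quadratic form $-q_{\Delta}$.
\item For every isotropic subgroup $H$ of $D$ the sum
$\bigoplus_{\gamma\in H}W^{\gamma}$ is a strongly rational vertex operator algebra
extending $V^G$. It is holomorphic if $H=H^{\perp}$.
\item If $g$ has type $0$, then for a suitable choice of the actions
\[ V^{\orb(G)}=\bigoplus_{i\in\Z_n}V(g^i)^G \]
is a strongly rational, holomorphic vertex operator algebra extending $V^G$.
\end{enumerate}}

The idea is as follows. Monodromy with an eigenspace of $g$ in $V$ grades the
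$V^G$-modules by $\Z_n$. Since $V$ is holomorphic, every module of degree $0$ is a
direct sum of eigenspaces $V^k$ of $g$. Let $X$ be an eigenspace in $V(g)$ and $X'$
its contragredient. Then $X\bx X'$ has degree $0$, and the multiplicity of $V^k$ in
it is $\dim\Hom(V^{-k}\bx X,X)$. Fusion with $V^{-k}$ shifts the weights of $X$ by
$-k/n$ modulo $1$, so only $k=0$ contributes and $X\bx X'\cong V^G$. Fusion with
powers of $X$ now identifies every degree with degree $0$. Hence $V^G$ is rational
and all its irreducible modules are simple currents.

We know of two earlier approaches. The one in \cite{EMS} and \cite{Moe} starts from
the theorem of Carnahan and Miyamoto \cite{CM} that $V^G$ is rational. It classifies
the modules using \cite{MT}, computes the $\Sm$-matrix from the modular invariance
of twisted traces, applies the Verlinde formula and normalises the resulting
$2$-cocycle. The other goes back to Kirillov \cite{K}. It describes the
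$V^G$-modules by equivariantisation of a $G$-crossed category \cite{McR2} and
identifies them with the modules of a twisted Drinfeld double \cite{DNR}. Gannon and
Riesen \cite{GR} give an elementary version of this, and the extensions are treated
in \cite{EG}. The second approach also covers non-cyclic groups, but it too takes
the rationality of $V^G$ as input. The proofs of rationality in \cite{CM} and
\cite{McR3} first establish rigidity through a long analysis of two-point functions
on the torus. For holomorphic $V$ and cyclic $G$, Section \ref{fixed} replaces all
of these steps.

Like the earlier proofs, ours uses the existence of twisted modules \cite{DLM}, the
$C_2$-cofiniteness of $V^G$ \cite{M2} and the general theory of fusion products. For
even $n$ one sign in the braiding remains to be determined at the end. Only there do
we use Huang's modularity theorem \cite{H3}, which rests on his proof of the Verlinde
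conjecture. For odd $n$ it can be avoided.

Several ingredients have a history. The grading is the monodromy charge of
Schellekens and Yankielowicz \cite{SY}. That the $V^k$ are simple currents is known
(\cite{CM}, \cite{McR1}), and our proof of this is the classical argument for
surjective Morita contexts. Induction from $V^G$ to $V$ is used to study
semisimplicity in \cite{CM} and \cite{McR2}. Contragredient modules serve as a
substitute for duals in \cite{ALSW} and \cite{CMSY}, and the latter paper deduces
rigidity from an extension under different hypotheses. The determination of the sign
follows \cite{EMS}, \cite{DJX} and \cite{DLN}, and the last section adapts standard
arguments on simple current extensions \cite{Y}. What we believe to be new is the
direct proof that $X$ is invertible and its use to obtain rationality.

Section 2 collects the facts on fusion products that we need. Section 3 determines
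the representation theory of $V^G$. In Section 4 we compute the braiding, and in
Section 5 we construct the orbifolds.

\section{Fusion products}

In this section we state some general results on modules and their fusion products.
None of them assumes rationality or rigidity.

\vspace*{2mm}
We write $e(x)=e^{2\pi ix}$. For a vertex operator algebra $A$ let $\Mod(A)$ be the
category of finitely generated weak $A$-modules. Part i) of the next theorem is from
\cite{ABD}, \cite{M1} and \cite{H4}, and parts ii) and iii) are from \cite{HLZ} and
\cite{H4}. For part iv) see \cite{HKL}, Theorems 3.2 and 3.4, and \cite{CKM}.

\begin{thm}\label{tensor}
Let $A$ be a $C_2$-cofinite vertex operator algebra of CFT-type.
\begin{enumerate}[i)]
\item The objects of $\Mod(A)$ are exactly the grading-restricted generalised
$A$-modules. They have finite length and are $C_2$-cofinite.
\item $\Mod(A)$ is a braided monoidal category with unit $A$ and right exact product
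$\bx$. Morphisms $M\bx N\to P$ correspond to (logarithmic) intertwining operators of
type $\binom{P}{M\,N}$. In terms of the universal intertwining operators the braiding
is given by
\[ \sigma_{M,N}\big(\Yc(a,z)b\big)=e^{zL_{-1}}\Yc(b,e^{\pi i}z)a \, . \]
The twist $\theta=e(L_0)$ satisfies
$\theta_{M\bx N}=\sigma_{N,M}\sigma_{M,N}(\theta_M\bx\theta_N)$. We call
$\sigma_{N,M}\sigma_{M,N}$ the monodromy of $M$ with $N$.
\item $\Hom(M\bx N,A')\cong\Hom(M,N')$, where the prime denotes the contragredient.
\item A vertex operator algebra $B\supset A$ with the same conformal vector is a
commutative, associative algebra in $\Mod(A)$, with product induced by its vertex
operators. If $B$ has trivial monodromy with $M$, then the action of $A$ on $B\bx M$
extends to an action of $B$.
\end{enumerate}
\end{thm}

Every weak module is the sum of its finitely generated submodules. Hence $A$ is
rational if $\Mod(A)$ is semisimple.

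A module $M$ is invertible if $M\bx N\cong A$ for some $N$. Then $M\bx -$ is an
autoequivalence of $\Mod(A)$. In particular it preserves irreducibility, so $M$ is a
simple current, and $M$ is itself irreducible if $A$ is simple.

For a subspace $E$ of a vertex operator algebra and a subset $N$ of a module we write
$E\cdot N$ for the span of the vectors $v_tw$ with $v\in E$ and $w\in N$. The
following fact is standard (cf.\ \cite{DM}).

\begin{prp}\label{generate}
Let $B$ be a simple vertex operator algebra, $h$ an automorphism of finite order,
possibly trivial, and $w\neq 0$ a vector in an $h$-twisted $B$-module. Then
$B\cdot w$ is a submodule, and $Y(v,z)w\neq 0$ for all $v\neq 0$.
\end{prp}
{\em Proof:}
For an eigenvector $u$ of $h$, weak associativity gives $r\in\Q$ such that
\[ (x+z)^r\,Y(u,x+z)Y(v,z)w=(z+x)^r\,Y(Y(u,x)v,z)w \]
for all $v\in B$. The coefficients of the right side lie in $B\cdot w$. Applying
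$e^{-z\partial_x}$ shows that those of $Y(u,x)Y(v,z)w$ do as well. The identity also
shows that the $v$ with $Y(v,z)w=0$ form an ideal. This ideal does not contain the
vacuum, so it is zero. \eop

\section{The fixed-point subalgebra}\label{fixed}

In this section we prove that the fixed-point subalgebra is rational and find its
fusion group. No positivity assumption is made here.

\vspace*{2mm}
From now on $V$ is a strongly rational, holomorphic vertex operator algebra and
$G=\langle g\rangle$ a group of automorphisms of order $n$. Put $U=V^G$ and
\[ V^k=\{v\in V \mid gv=e(k/n)v\} \, ,\qquad k\in\Z_n \, . \]
We need two known results, \cite{M2} and \cite{DLM}, Theorem 10.3 and Section 11.

\begin{thm}\label{input}
\begin{enumerate}[i)]
\item The vertex operator algebra $U$ is $C_2$-cofinite.
\item For each $i\in\Z_n$ there is, up to isomorphism, exactly one irreducible
$g^i$-twisted $V$-module $V(g^i)$. Its weight spaces are finite-dimensional. Its
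conformal weight $\rho_i$, i.e.\ its lowest weight, and the central charge $c$ of $V$
are rational.
\end{enumerate}
\end{thm}

As $U$ is of CFT-type, Theorem \ref{tensor} applies to it. We use the convention of
\cite{EMS} for twisted modules, so that
\begin{equation}\label{shift}
\text{the modes of $V^k$ change weights in $V(g^i)$ by elements of $ik/n+\Z$.}
\end{equation}
By uniqueness there is an operator $\phi_i$ on $V(g^i)$ with
$\phi_iY(v,z)\phi_i^{-1}=Y(gv,z)$. By Schur's lemma it is unique up to a scalar, and
$\phi_i^n$ is a scalar. We normalise it by $\phi_i^n=1$. This defines an action of $G$
on $V(g^i)$, unique up to an $n$-th root of unity. We take $\phi_0=g$. Let
$W^{(i,j)}\in\Mod(U)$ be the eigenspace of $\phi_i$ for the eigenvalue $e(j/n)$, so
that $W^{(0,j)}=V^j$.

\begin{prp}\label{irreducible}
The $U$-modules $W^{(i,j)}$ are irreducible and $V^k\cdot W^{(i,j)}=W^{(i,j+k)}$.
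Moreover $U$ is simple and $U'\cong U$.
\end{prp}
{\em Proof:}
By Proposition \ref{generate} the $k$ with $V^k\neq 0$ form a subgroup of $\Z_n$. It
is all of $\Z_n$ because $g$ has order $n$. For $0\neq w\in W^{(i,j)}$ the same
proposition gives $V(g^i)=\sum_kV^k\cdot w$ with
$0\neq V^k\cdot w\subset W^{(i,j+k)}$. Hence $V^k\cdot w=W^{(i,j+k)}$ for all $k$. So
all eigenspaces are non-zero, and the case $k=0$ shows that they are irreducible. In
particular $U$ is simple. An isomorphism $V\cong V'$ matches the $U$-submodules
generated by the weight $0$ spaces, and these are $U$ and $U'$. \eop\\[-2mm]

The twisted vertex operators restrict to intertwining operators of $U$-modules. They
therefore define epimorphisms
\begin{equation}\label{mult}
V^k\bx W^{(i,j)}\to W^{(i,j+k)} \, .
\end{equation}

\begin{prp}\label{Jinv}
The module $J=V^1$ is invertible, $V^k\cong J^{\bx k}$, and the maps (\ref{mult}) are
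isomorphisms.
\end{prp}
{\em Proof:}
Put $P=V^1\bx V^{-1}$ and let $m:P\to U$ and $\tilde m:V^{-1}\bx V^1\to U$ be the
products. We suppress associativity and unit constraints. Since $V$ is an associative
algebra, the three maps
\[ V^1\bx V^{-1}\bx V^1\bx V^{-1}\to V^1\bx V^{-1} \]
which multiply two neighbouring factors coincide, i.e.
\[ m\bx\id_P=\id_{V^1}\bx\,\tilde m\bx\id_{V^{-1}}=\id_P\bx\, m \, . \]
Let $\iota:K\to P$ be the kernel of $m$. Composing with $\iota\bx\id_P$ gives
$0=\iota\circ(\id_K\bx\, m)$. By right exactness $\id_K\bx\, m:K\bx P\to K$ is
surjective. Hence $K=0$ and $P\cong U$.

For $k=1$ the source of (\ref{mult}) is now irreducible, so the map is an isomorphism.
Taking $i=0$ we get $V^k\cong J^{\bx k}$. Thus every $V^k$ is invertible, and the same
reasoning applies to all $k$. \eop\\[-2mm]

Since $J\bx -$ is an equivalence, the monodromy of $J$ with a module $M$ equals
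$\id_J\bx\,\nu_M$ for a unique automorphism $\nu_M$, natural in $M$. The hexagon axioms
show that $\nu_{M\bx N}=\nu_M\bx\nu_N$ and that the monodromy of $J^{\bx k}$ with $M$
is $\id\bx\,\nu_M^k$. As $J^{\bx n}\cong U$, we have $\nu_M^n=1$. Let $\Cc_i$ be the
full subcategory on which $\nu=e(i/n)$. Decomposing modules into eigenspaces of $\nu$
we obtain
\[ \Mod(U)=\bigoplus_{i\in\Z_n}\Cc_i \, ,\qquad \Cc_i\bx\Cc_k\subset\Cc_{i+k} \, . \]

\begin{prp}\label{degree}
The module $W^{(i,j)}$ lies in $\Cc_i$. Every module in $\Cc_0$ is a direct sum of
modules $V^k$.
\end{prp}
{\em Proof:}
The twist is a scalar on each $W^{(i,j)}$ and is trivial on $J$. By (\ref{shift}) its
value on $J\bx W^{(i,j)}\cong W^{(i,j+1)}$ is $e(i/n)$ times its value on $W^{(i,j)}$.
So the monodromy of $J$ with $W^{(i,j)}$ is $e(i/n)$.

A module $M$ in $\Cc_0$ has trivial monodromy with $V\cong\bigoplus_kJ^{\bx k}$. By
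Theorem \ref{tensor} iv) the product $V\bx M$ is a $V$-module, and it is a direct sum
of copies of $V$ because $V$ is holomorphic. It contains $M\cong U\bx M$ as a direct
summand over $U$. \eop\\[-2mm]

We come to the main step.

\begin{prp}\label{Xinv}
The module $X=W^{(1,0)}$ satisfies $X\bx X'\cong U$.
\end{prp}
{\em Proof:}
Using the invertibility of $V^k$, Theorem \ref{tensor} iii) and $U'\cong U$ we find
\[ \Hom(X\bx X',V^k)\cong\Hom(V^{-k}\bx X\bx X',U)\cong\Hom(W^{(1,-k)},W^{(1,0)}) \, . \]
By (\ref{shift}) the weights of $W^{(1,-k)}$ and $W^{(1,0)}$ differ by $k/n$ modulo
$1$. So this space has dimension $1$ for $k=0$ and vanishes for $k\neq 0$. As $X$ and
$X'$ are irreducible, $X\bx X'$ lies in a single $\Cc_i$. It has a non-zero map to $U$,
so $i=0$. By Proposition \ref{degree} it is a direct sum of modules $V^k$, whose
multiplicities we have just computed. \eop

\begin{thm}\label{rational}
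The vertex operator algebra $U$ is strongly rational. Its irreducible modules are the
$n^2$ modules $W^{(i,j)}$, which are invertible and pairwise non-isomorphic.
\end{thm}
{\em Proof:}
Let $0\leq i<n$ and $M\in\Cc_i$. Then $(X')^{\bx i}\bx M$ lies in $\Cc_0$, so $M$ is a
direct sum of the invertible modules $X^{\bx i}\bx V^k$, $k\in\Z_n$. Hence $\Mod(U)$ is
semisimple and $U$ is rational. These $n$ modules are pairwise non-isomorphic because
the modules $X\bx V^k\cong W^{(1,k)}$ have different weights modulo $1$. One of them is
$W^{(i,0)}$, and then $W^{(i,j)}\cong V^j\bx W^{(i,0)}$ runs through all of them.
\eop\\[-2mm]

The isomorphism classes of irreducible $U$-modules therefore form an abelian group $D$
of order $n^2$ under $\bx$. We write it additively and choose representatives
$W^{\al}$, with $W^0=U$. Let $q_{\Delta}(\al)\in\Q/\Z$ be the conformal weight of
$W^{\al}$ modulo $1$ and put
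\[ b_{\Delta}(\al,\bt)=q_{\Delta}(\al+\bt)-q_{\Delta}(\al)-q_{\Delta}(\bt) \, . \]

\begin{thm}\label{fusion}
The function $q_{\Delta}$ is a non-degenerate quadratic form on $D$, and $n^2\rho_1$ is
an integer. Its residue $t\in\{0,\ldots,n-1\}$ modulo $n$ is called the type of $g$. The
$\phi_i$ can be chosen such that, for $0\leq i<n$, the class of $W^{(i,j)}$ is $ix+jy$,
where
\[ D=\langle\, x,y \mid nx=2ty,\ ny=0 \,\rangle \, ,\qquad
   q_{\Delta}(ix+jy)=\frac{i^2t}{n^2}+\frac{ij}{n} \mod 1 \, . \]
\end{thm}
{\em Proof:}
The monodromy of $W^{\al}$ with $W^{\bt}$ is $e(b_{\Delta}(\al,\bt))$, so $b_{\Delta}$
is bilinear by the hexagon axioms. Theorem \ref{tensor} iii) gives
$W^{-\al}\cong(W^{\al})'$, so $q_{\Delta}(-\al)=q_{\Delta}(\al)$. Hence
$b_{\Delta}(\al,\al)=-b_{\Delta}(\al,-\al)=2q_{\Delta}(\al)$, and by induction
$q_{\Delta}(m\al)=m^2q_{\Delta}(\al)$ for all integers $m$.

Let $x$ and $y$ be the classes of $X$ and $J$. Then $q_{\Delta}(y)=0$ and
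$b_{\Delta}(x,y)=1/n$. If $ix+jy$ with $0\leq i,j<n$ is orthogonal to $y$, then $i=0$.
If it is also orthogonal to $x$, then $j=0$. So $b_{\Delta}$ is non-degenerate.

Since $X^{\bx n}$ lies in $\Cc_0$, we have $nx=dy$ for some $d$. Therefore
\[ n^2q_{\Delta}(x)=q_{\Delta}(dy)=0 \, ,\qquad
   d/n=b_{\Delta}(x,dy)=b_{\Delta}(x,nx)=2n\,q_{\Delta}(x) \mod 1 \, . \]
As $q_{\Delta}(x)=\rho_1$ modulo $1/n$, it follows that $n^2\rho_1\in\Z$ and
$d=2t$ modulo $n$. Rescaling $\phi_1$ replaces $X$ by any of the $W^{(1,j)}$ and changes
$q_{\Delta}(x)$ by $j/n$. So we can arrange $q_{\Delta}(x)=t/n^2$. Finally we rescale
$\phi_i$ for $2\leq i<n$ such that $W^{(i,0)}\cong X^{\bx i}$. \eop

\section{The abelian intertwining algebra}

In this section we put an algebra structure on the sum of the irreducible $U$-modules
and determine its quadratic form.

\vspace*{2mm}
We use abelian intertwining algebras in the sense of \cite{DL}, with the conventions of
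\cite{EMS}, Section 4. Such an algebra is graded by an abelian group, and its Jacobi
identity is twisted by a normalised abelian $3$-cocycle $(F,\Omega)$. Its quadratic form
is defined by $e(q_{\Omega}(\al))=\Omega(\al,\al)$. For $a$ and $b$ of the same degree
$\al$, skew-symmetry reads
\begin{equation}\label{skew}
Y(a,z)b=\Omega(\al,\al)^{-1}e^{zL_{-1}}Y(b,e^{-\pi i}z)a \, .
\end{equation}
Rescaling the vertex operators by a $2$-cochain changes $(F,\Omega)$ by the corresponding
coboundary (\cite{DL}, Remark 12.23). The cohomology class of $(F,\Omega)$ is determined
by $q_{\Omega}$ (\cite{ML}, Theorem 3). For $F=\Omega=1$ the Jacobi identity is the
ordinary one.

Now that $U$ is known to be strongly rational, we may apply the following general
results. Part i) is Huang's Jacobi identity for intertwining operators (\cite{H1} and
\cite{H2}, Section 3) in the case of group-like fusion. Part ii) is due to Zhu \cite{Z}
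and Huang \cite{H3}, see also \cite{DLN}, Section 3.

\begin{thm}\label{huang}
Let $A$ be a strongly rational vertex operator algebra of central charge $c$ with
irreducible modules $M^{\al}$, where $M^0=A$.
\begin{enumerate}[i)]
\item Suppose that the indices form an abelian group with
$M^{\al}\bx M^{\bt}\cong M^{\al+\bt}$. Choose non-zero intertwining operators of the
types $\binom{M^{\al+\bt}}{M^{\al}\,M^{\bt}}$, taking the module maps and their
transposes if $\al=0$ or $\bt=0$. Then $\bigoplus_{\al}M^{\al}$ is an abelian
intertwining algebra for some normalised abelian $3$-cocycle.
\item The characters $\ch_{\al}(\tau)=\tr_{M^{\al}}e(\tau(L_0-c/24))$ converge on the
upper half-plane, and Zhu's matrix $\Sm$ satisfies
$\ch_{\al}(-1/\tau)=\sum_{\bt}\Sm_{\al\bt}\ch_{\bt}(\tau)$. The category $\Mod(A)$ is a
ribbon category with twist $\theta$, in which $M^{\al}$ has dimension
$\Sm_{\al 0}/\Sm_{00}$.
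\end{enumerate}
\end{thm}

Assume from now on that $\rho_i>0$ for $i\neq 0$. As $V$ is of CFT-type, this is
equivalent to the positivity of the conformal weights of all $W^{\al}$ with $\al\neq 0$.

\begin{thm}\label{aia}
The sum $W=\bigoplus_{\al\in D}W^{\al}$ is an abelian intertwining algebra extending $U$,
with $q_{\Omega}=-q_{\Delta}$.
\end{thm}
{\em Proof:}
The algebra structure is given by Theorem \ref{huang} i). The braiding of $W^{\al}$ with
itself is a scalar $\sigma_{\al}$. Replace $z$ by $e^{\pi i}z$ in (\ref{skew}) and compare
with Theorem \ref{tensor} ii). This gives $\sigma_{\al}=\Omega(\al,\al)^{-1}$. So we have
to show that $\sigma_{\al}=e(q_{\Delta}(\al))$.

Let $d_{\al}$ be the dimension of $W^{\al}$. Dimensions are multiplicative and invariant
under duality, so $d_{2\al}=d_{\al}^2=d_{\al}d_{-\al}=1$. In a ribbon category
$\sigma_{M,M}$ and $\theta_M$ have the same trace (\cite{DGNO}, Proposition 2.32). Hence
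$\sigma_{\al}=d_{\al}\,e(q_{\Delta}(\al))$ with $d_{\al}=\pm 1$. By the positivity of the
weights, $e^{-2\pi sc/24}\ch_{\bt}(is)$ tends to $\delta_{\bt 0}$ for real $s\to\infty$.
Therefore
\[ \Sm_{\al 0}=\lim_{s\to\infty}e^{-2\pi sc/24}\ch_{\al}(i/s)\geq 0 \]
for all $\al$, including $\al=0$. So $d_{\al}=\Sm_{\al 0}/\Sm_{00}=1$. \eop\\[-2mm]

For odd $n$ the second paragraph of the proof, and with it Theorem \ref{huang} ii), is not
needed. Indeed, the hexagon axioms give
$\sigma_{\al+\bt}=\sigma_{\al}\sigma_{\bt}\,e(b_{\Delta}(\al,\bt))$, and
$\sigma_{\al}^2=e(b_{\Delta}(\al,\al))=e(2q_{\Delta}(\al))$. So
$\al\mapsto\sigma_{\al}\,e(-q_{\Delta}(\al))$ is a homomorphism $D\to\{\pm 1\}$, which is
trivial if $|D|=n^2$ is odd.

\section{Orbifolds}

In this section we restrict $W$ to isotropic subgroups, i.e.\ subgroups on which
$q_{\Delta}$ vanishes. We keep the assumption that $\rho_i>0$ for $i\neq 0$.

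\begin{thm}\label{orbifold}
For an isotropic subgroup $H$ of $D$ the sum $B=\bigoplus_{\gamma\in H}W^{\gamma}$ is a
strongly rational vertex operator algebra of central charge $c$ extending $U$. It is
holomorphic if $H=H^{\perp}$.
\end{thm}
{\em Proof:}
By Theorem \ref{aia} the form $q_{\Omega}$ vanishes on $H$. So after rescaling the vertex
operators we have $F=\Omega=1$ on $H$. The weights of $B$ are integers, and they are
positive on $W^{\gamma}$ for $\gamma\neq 0$. Thus $B$ is a vertex operator algebra of
CFT-type with the same conformal vector as $U$. It is $C_2$-cofinite because it is already
$C_2$-cofinite as a $U$-module. The $W^{\gamma}$ are irreducible and pairwise
non-isomorphic, so a non-zero ideal contains one of them. It then contains
$W^{-\gamma}\cdot W^{\gamma}=U$. Hence $B$ is simple.

An irreducible $B$-module which contains a copy of $U$ is isomorphic to $B$. Indeed, the
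vacuum $w$ of this copy satisfies $L_{-1}w=0$, so $v\mapsto v_{-1}w$ is a non-zero
homomorphism of $B$-modules \cite{L}. Since $B'\supset U'\cong U$, we get $B'\cong B$.

Let $M\in\Mod(B)$. By Theorem \ref{tensor} i) it lies in $\Mod(U)$, so it is a sum of
irreducible $U$-submodules. Let $N\cong W^{\al}$ be one of them. For $\gamma\in H$ the space
$W^{\gamma}\cdot N$ is a quotient of $W^{\gamma}\bx N$, and it is non-zero by Proposition
\ref{generate}. So the $B$-submodule generated by $N$ is
\[ B\cdot N=\bigoplus_{\gamma\in H}W^{\gamma}\cdot N\cong\bigoplus_{\gamma\in H}W^{\al+\gamma} \, . \]
In particular every non-zero $B$-submodule of $M$ has length at least $|H|$ over $U$. As
$B\cdot N$ has length $|H|$, it is irreducible. Hence $M$ is a sum of irreducible
$B$-modules, and $B$ is rational.

The modes of $B$ change weights by integers. This gives
$q_{\Delta}(\al+\gamma)=q_{\Delta}(\al)$ for all $\gamma\in H$, i.e.\ $\al\in H^{\perp}$. If
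$H=H^{\perp}$, then $B\cdot N$ contains $W^{\al-\al}=U$ and is isomorphic to $B$. \eop

\begin{cor}\label{typezero}
Suppose that $g$ has type $0$, and choose the $\phi_i$ as in Theorem \ref{fusion}. Then
\[ V^{\orb(G)}=\bigoplus_{i\in\Z_n}V(g^i)^G \]
is a strongly rational, holomorphic vertex operator algebra extending $V^G$.
\end{cor}
{\em Proof:}
For $t=0$ we have $D\cong\Z_n\times\Z_n$ and $q_{\Delta}(ix+jy)=ij/n$. The subgroup $H$
generated by $x$ is isotropic and equal to $H^{\perp}$. Its elements are the classes of the
modules $W^{(i,0)}=V(g^i)^G$, so Theorem \ref{orbifold} applies. \eop

\end{document}
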